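# Separable Operations on Multipartite Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheorghiu and Griffiths proved that separable operations and LOCC produce the same ensembles from a bipartite pure state. We determine how far this extends to $n$ parties. Suppose the entangled parties have equal local ranks, as for every $n$-qubit state, or that every one-party reduced state is maximally mixed. Then the two classes agree if and only if the state is a tree of bipartite pairs, all but at most one of them maximally entangled. For the other such states the gap survives arbitrarily many rounds and vanishing error. For arbitrary pure states we classify exactly when the two classes agree to first order in the strength of a local filter.

## 1. Introduction

An operation shared by $n$ parties is *separable* when its Kraus operators are products,

$$A_l=A_{l,1}\otimes\cdots\otimes A_{l,n},\qquad \sum_l A_l^\dagger A_l=I. \tag{1}$$

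It turns a pure state $\psi$ into an ensemble: outcome $l$ has probability $\|A_l\psi\|^2$ and leaves the state $A_l\psi$, normalized. Local operations with classical communication (LOCC) are the special case in which the parties measure one at a time and announce their results. Dimensions, outcomes and rounds are finite in number.

Some separable operations are not LOCC [1], but a single bipartite pure state does not reveal the difference. Let $E_m$ be the sum of all but the $m$ largest Schmidt weights. Jonathan and Plenio [3], extending Nielsen [2], showed that LOCC can produce $\{p_k,\phi_k\}$ from $\psi$ if and only if

$$\sum_k p_kE_m(\phi_k)\le E_m(\psi),\qquad m=1,2,\dots \tag{2}$$

Gheorghiu and Griffiths proved that (2) also characterizes separable operations, and asked whether the two classes agree on multipartite pure states ([4], Chapter 3 of [5]).

Counterexamples have since been found. Chitambar, Cui and Lo [6] gave ensembles obtained from W-class states, and Hebenstreit *et al.* [7, 8] gave deterministic conversions of certain three-qutrit states. These results treat particular families and leave open *which* states have the bipartite property. We settle this for all states of equal local ranks and all states with maximally mixed marginals, with no genericity assumption.

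The proof builds on several known ideas. The importance of local symmetries was emphasized by Gour and Wallach [9], and infinitesimal local operations were studied by Oreshkov and Brun [10]. Stopping a protocol partway is a technique of [1, 11]. Testing martingales that move one coordinate at a time against separately convex functions goes back to Aumann and Hart [12].

Section 2 states the two theorems and reduces them to two lemmas, which are proved in the appendices. Section 3 lists consequences, and Section 4 says what remains open.

## 2. Ensembles produced from a multipartite pure state

### 2.1 Preliminary remarks and definitions

Let $\rho_j$ be the reduced state of $\psi$ at party $j$. We take $\mathcal H_j$ to be its support, of dimension $d_j$, and write $\langle X\rangle=\langle\psi|X|\psi\rangle$. States related by local isometries are identified. By polar decomposition, every output can then be regarded as a vector in $\bigotimes_j\mathcal H_j$.

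Put $d(\phi,\phi')=\min_U\|U\phi-\phi'\|$, where $U$ ranges over local unitaries. The distance $\Delta$ between two ensembles is the least mean value of $d$ over all couplings of them. Limits in $\Delta$ allow for unboundedly many rounds and vanishing error.

A **tree state** is a tensor product of bipartite pure states placed on the edges of a tree whose vertices are the parties, with all but at most one of them maximally entangled. Schmidt rank one is allowed, so forests are included.

### 2.2 Tree states

**Theorem 1.** *Suppose that either*

*(a) all the $d_j$ that exceed 1 are equal, or*

*(b) $\rho_j=I/d_j$ for every $j$.*

*Then the following are equivalent.*

*i) Every ensemble produced from $\psi$ by a separable operation can be produced by LOCC.*

*ii) Every such ensemble is a limit of ensembles produced by LOCC.*

*iii) $\psi$ is a tree state.*

*The implication iii) ⇒ i) needs neither (a) nor (b).*

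*Proof.* Clearly i) implies ii). Assume iii). Deleting an edge $e$ cuts the parties into two groups, and the Schmidt weights of $\psi$ across this cut are those of the pair on $e$. By [4], an ensemble produced by a separable operation obeys (2) across each such cut. In particular, its states have Schmidt rank at most $r_e$, the rank of that pair.

Let $e_0$ be the exceptional edge, or any edge if there is none. By [3], the two ends of $e_0$ can produce the ensemble, each holding all the systems meant for its side. They then pass these systems down the tree, as in [13]. The systems meant to lie beyond an edge $e$ have a joint state of rank at most $r_e$, so they can be compressed and teleported through $e$. This proves i).

Now assume ii). By Theorem 2 below, $\psi$ is a staircase state with leaves, as defined in Sec. 2.3.

In case (a), call the common rank $d$. The last leaf attached has rank $d$, so its partner holds nothing else. These two parties form an isolated maximally entangled pair, which we remove. Repeating this leaves a staircase state. If it has $m$ entangled parties besides the hub, its index set contains the origin and $d-1$ further points on each of $m$ axes. Hence $d\ge1+m(d-1)$, so $m\le1$ and the staircase state is at most bipartite.

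In case (b), the staircase state also has maximally mixed marginals, so the joint state of its parties $2,\dots,n$ is uniform on the index set. The slices of this set at fixed $a_j$ are nested and of equal size, hence equal. The index set is therefore a full box, and the staircase state is a star of maximally entangled pairs.

In both cases $\psi$ is a tree state. ∎

### 2.3 A first-order theorem

Let $W$ be the support of the joint state of parties $2,\dots,n$. We call $\psi$ a **staircase state** if, for some numbering of the parties, $W$ is spanned by vectors $|a_2,\dots,a_n\rangle$ of an orthonormal product basis whose index set is closed under lowering any $a_j$. Equivalently, every upper triangular operator on one of these parties preserves $W$. Party 1 is the **hub**. Bipartite states are examples, and so is $|0,00\rangle+|1,10\rangle+|2,01\rangle$.

To *attach a leaf* is to give a maximally entangled pair to two parties, one of which was until then unentangled. Doing this any number of times gives a **staircase state with leaves**.

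Let $\mathfrak p=\bigoplus_j\mathfrak p_j$, where $\mathfrak p_j$ is the space of Hermitian operators on $\mathcal H_j$, with the Hilbert–Schmidt norm. For a tuple $z=(z_j)$ of local operators write $\hat z=\sum_jz_j$. For small $x\in\mathfrak p$ define

$$N(x)=\Big\langle\bigotimes_j(1+x_j)\Big\rangle,\qquad \psi(x)=N(x)^{-1/2}\bigotimes_j(1+x_j)^{1/2}\,\psi .$$

For $y\in\mathfrak p$, let $\mathcal E_\epsilon(y)$ be the ensemble containing $\psi(\epsilon y)$ with probability $2/3$ and $\psi(-2\epsilon y)$ with probability $1/3$.

**Theorem 2.** *Let $\psi$ be any pure state.*

*i) For each $y$, a separable operation produces $\mathcal E_\epsilon(y)$ with probability $1-O(\epsilon^2)$, and a product state otherwise.*

*ii) If $\psi$ is a staircase state with leaves, then for each $y$, LOCC produces an ensemble within $O(\epsilon^2)$ of $\mathcal E_\epsilon(y)$.*

*iii) Otherwise there are $y$ and $c>0$ such that, for all small $\epsilon>0$, every LOCC ensemble is at distance at least $c\epsilon$ from $\mathcal E_\epsilon(y)$.*

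In case iii), the separable ensemble of i) is not a limit of LOCC ensembles once $\epsilon$ is small. This is the fact used in Theorem 1.

The proof works with first-order changes of $\psi$ modulo local unitaries. Define

$$\mathfrak h=\{z:\hat z\psi\in\mathbb C\psi\},\qquad \mathfrak r=\{z+z^\dagger:z\in\mathfrak h\}\subset\mathfrak p .$$

Let $T$ be the orthogonal complement of $\mathfrak r$ in $\mathfrak p$, and $\pi$ the projection onto $T$. The subspace $V_i=\pi(\mathfrak p_i)$ contains the changes that party $i$ can make alone. The compact group $K$ of local unitaries fixing $\psi$ acts on $T$ by conjugation and preserves each $V_i$.

A **test** is a real $K$-invariant polynomial $F$ on $T$, with $F(0)=0$, that is convex along every line whose direction lies in some $V_i$.

*Proof of Theorem 2.* i) Put $y^{(1)}=\epsilon y$, $y^{(2)}=-2\epsilon y$, $p_1=2/3$ and $p_2=1/3$. Since $\sum_kp_ky^{(k)}=0$,

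$$M=\sum_k\frac{p_k}{N(y^{(k)})}\bigotimes_j\big(1+y^{(k)}_j\big)=I+O(\epsilon^2).$$

The identity is interior to the cone of separable operators [14]. So for $t=C\epsilon^2$ with $C$ large, $I-(1-t)M$ is a sum of positive rank-one product operators. The square roots of these, and of the two terms of $(1-t)M$, are the required Kraus operators.

ii) Let $\psi$ first be a staircase state. For $j\ge2$ write $y_j=a+a^\dagger$ with $a$ upper triangular. Since $a$ preserves $W$, we have $a\psi=a'\psi$ for an operator $a'$ at the hub. Hence $\pi y=\pi y'$ for some $y'\in\mathfrak p_1$. By (4) below we may replace $y$ by $y'$, and then the hub can carry out the measurement in i) alone.

Next let $\psi=\psi'\otimes\Phi$, where $\Phi$ is a leaf shared by party $j$ and the previously unentangled party $l$. Put $x=y_j+y_l$ and $u=[x,|\Phi\rangle\langle\Phi|]$, which is skew-Hermitian. Obtain $y'$ from $y$ by replacing $y_j$ with $\langle\Phi|x|\Phi\rangle$ and $y_l$ with zero. Then $x\psi=(y'_j+u)\psi$, so

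$$\psi(sy)=e^{su/2}\big(\psi'(sy')\otimes\Phi\big)+O(s^2).$$

By induction, the parties can run the protocol for $\psi'$. Party $j$ then prepares a local copy of $\Phi$, applies $e^{su/2}$ with $s=\epsilon$ or $-2\epsilon$ according to the outcome, and teleports the share of $l$.

iii) This follows from the next two lemmas. ∎

**Lemma 3.** *If a test satisfies $2F(\pi y)+F(-2\pi y)<0$, then the conclusion of Theorem 2 iii) holds for this $y$.*

**Lemma 4.** *If every test satisfies $2F(v)+F(-2v)\ge0$ for all $v\in T$, then $\psi$ is a staircase state with leaves.*

## 3. Consequences

i) On a tree state, an ensemble is reachable by either class if and only if it satisfies (2) across the cut defined by each edge. The proof of Theorem 1 shows this.

ii) On an $n$-qubit state, the two classes agree if and only if the state is a product of one- and two-qubit states, at most one of them partially entangled. Thus they differ on *every* genuinely entangled state of three or more qubits. They also differ on two partially entangled pairs held by four parties.

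iii) Stabilizer states satisfy (b), however their qubits are divided among the parties. On these the classes agree exactly for forests of maximally entangled pairs. For a graph state with one qubit per party, this means that no vertex has degree greater than one.

iv) The gap is unbounded in relative terms. In Theorem 2 iii), an LOCC protocol that yields the two states in the ratio $2:1$ fails with probability at least $c\epsilon/2$. The separable operation fails with probability $O(\epsilon^2)$.

v) *A pure state can be converted by LOCC, with arbitrarily small error, into every state of its SLOCC class if and only if it is a forest of maximally entangled pairs.* Here the SLOCC class is the orbit under invertible local operators.

Sufficiency is known [13]. Spee and Kraft [15] proved necessity for exact finite-round protocols on networks of Bell pairs. In general, the class contains a state whose $j$th marginal is $I/d_j$, and local entropies cannot increase on average, so (b) holds. Every output of (1) is a limit of states in the class, so shared randomness gives ii) of Theorem 1. Hence $\psi$ is a tree state, and by (b) all its pairs are maximally entangled.

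## 4. Conclusion

For equal local ranks, and for maximally mixed marginals, the theorem of Gheorghiu and Griffiths extends to tree states and to no others. For all pure states, Theorem 2 decides whether LOCC matches separable operations to first order.

Exact equality remains undecided for the staircase states with leaves that are not tree states. Their hub has rank at least $d_2+d_3-1$ in the tripartite staircase case, so the smallest examples have ranks $3\times2\times2$. Another example is one party sharing partially entangled pairs with two others. A gap there cannot be seen at first order. Our separations also concern ensembles, and we make no claim about which states admit a separation by deterministic conversions.

## Appendix A. Proof of Lemma 3

Constants $c,C>0$ depend only on $\psi$, $F$ and $y$.

### A.1 Local geometry

We have

$$\psi(x)=\psi+\tfrac12(\hat x-\langle\hat x\rangle)\psi+O(|x|^2). \tag{3}$$

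Let $L(x)$ be the component of the linear term orthogonal, in the real inner product, to all vectors $\hat u\psi$ with $u$ a skew-Hermitian tuple. The map $L$ is linear and $K$-equivariant. It vanishes at $x$ exactly when $x+u\in\mathfrak h$ for some such $u$, that is, when $x\in\mathfrak r$. So $|L(x)|$ is comparable to $|\pi x|$, and

$$\pi x=\pi x'\ \Longrightarrow\ d\big(\psi(\epsilon x),\psi(\epsilon x')\big)=O(\epsilon^2). \tag{4}$$

Conversely, let $|x|,|x'|\le\frac12$ and $\|U\psi(x')-\psi(x)\|=\delta$ for a local unitary $U$. Then $\|U\psi-\psi\|\le s=\delta+C|x|+C|x'|$. The local unitary orbit of $\psi$ is a compact embedded manifold, so $U=e^{\hat u}k$ with $k\in K$ and $|u|\le Cs$. Expanding by (3) and projecting away $\hat u\psi$ gives

$$\min_{k\in K}|\pi x-k\cdot\pi x'|\le C\Big(d\big(\psi(x),\psi(x')\big)+|x|^2+|x'|^2\Big). \tag{5}$$

### A.2 The protocol as a martingale

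Take an LOCC protocol whose ensemble is at distance $\Delta$ from $\mathcal E_\epsilon(y)$, and put $\eta=\Delta+\epsilon^2$. At a node with accumulated Kraus operator $\bigotimes_jA_j\neq0$, define

$$1+x_j=\frac{d_jA_j^\dagger A_j}{\operatorname{Tr}A_j^\dagger A_j}.$$

Let $Q$ be the distribution of paths when the input is maximally mixed. Under $Q$, $x$ is a bounded martingale that starts at zero and changes one component at a time. With input $\psi$, a node has probability $P=N(x)Q$ and state $\psi(x)$.

Stop when $|x|$ first exceeds $\frac12$, or when the protocol ends, and call the stopped value $x_\tau$. Up to and including the stopping node we have $c\le N(x)\le C$, because at most one factor is far from the identity and each $\rho_i$ is invertible.

The function $S=\sum_j(1-\operatorname{Tr}\rho_j^2)$ of the current state never increases on average. When party $i$ measures, the joint state $\sigma$ of the other parties is unchanged on average. The $i$th term of $S$ therefore drops by $\mathbb E_P\|\delta\sigma\|_2^2$, where $\delta\sigma$ is the change in $\sigma$. Now

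$$\sigma\propto g\,\operatorname{Tr}_i\big[(1+x_i)|\psi\rangle\langle\psi|\big]\,g,\qquad g=\bigotimes_{j\ne i}(1+x_j)^{1/2}.$$

The linear map applied here to $1+x_i$ has a uniformly bounded inverse before stopping. Applying this inverse and normalizing the trace recovers $x_i$, so $|\delta x_i|\le C\|\delta\sigma\|_2$.

The total drop of $S$ is at most $C\eta$. Indeed, $S$ is Lipschitz, $S(\psi(x))$ is smooth, and the perturbations defining $\mathcal E_\epsilon(y)$ have mean zero. Since martingale increments are orthogonal,

$$\mathbb E_Q|x_\tau|^2\le C\eta,\qquad \mathbb E_P|x_\tau|^2\le C\eta,\qquad P\big(|x_\tau|>\tfrac12\big)\le C\eta . \tag{6}$$

### A.3 Applying the test

Choose $R>2|\pi y|$. Let $B$ be the maximum of $|F|$ on $|v|\le R+1$, and put $\ell(v)=(2B+1)(|v|-R)-B$. Define $\tilde F=\max(F,\ell)$ on that ball and $\tilde F=\ell$ outside it. Then $\tilde F=F$ on $|v|\le R$, and $\tilde F=\ell$ near $|v|=R+1$. Hence $\tilde F$ is Lipschitz, $K$-invariant and convex along each $V_i$.

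The function $G(v)=\epsilon\tilde F(v/\epsilon)$ has the same properties and the same Lipschitz constant, and $G(0)=0$. Jensen's inequality at each step gives $\mathbb E_QG(\pi x_\tau)\ge0$. Since $|N(x)-1|$ and $|G(\pi x)|$ are both at most $C|x|$, (6) gives $\mathbb E_PG(\pi x_\tau)\ge-C\eta$.

Couple the output optimally with $\mathcal E_\epsilon(y)$. If $|x_\tau|\le\frac12$, the protocol has ended and (5) applies. The opposite event contributes at most $C\eta$, by (6). Therefore

$$-C\eta\le\mathbb E_PG(\pi x_\tau)\le\frac\epsilon3\big[2F(\pi y)+F(-2\pi y)\big]+C\eta .$$

The bracket is a negative constant, so $\Delta\ge c\epsilon$ for small $\epsilon$. ∎

## Appendix B. Proof of Lemma 4

### B.1 Two kinds of test

**(T1)** *Each isotypic component of the real $K$-module $T$ lies in a single $V_i$.*

Suppose an irreducible submodule $E$ lies in no $V_i$, so that it meets each only in zero. Let $v_E$ be the projection of $v$ onto $E$. For large $C$, the form $C|v-v_E|^2-|v_E|^2$ is nonnegative on every $V_i$, so it is a test. It violates the hypothesis on $E$.

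Thus, for each irreducible type $\lambda$, the real vector space $\operatorname{Hom}_K(\lambda,T)$ is the union of its finitely many subspaces $\operatorname{Hom}_K(\lambda,V_i)$. It must equal one of them.

**(T2)** *A homogeneous $K$-invariant polynomial $F$ of degree $m\ge2$ that is affine along every $V_i$ vanishes.*

Both $F$ and $-F$ are tests, so $(2+(-2)^m)F(v)=0$ for all $v$.

### B.2 The hub

For $j\ne k$ define

$$\mathcal A_{jk}=\{a\in\operatorname{End}\mathcal H_j:\ a\psi=a'\psi\text{ for some }a'\in\operatorname{End}\mathcal H_k\}.$$

Because the $\rho_j$ are invertible, $a\mapsto a'$ is a well-defined anti-isomorphism of unital algebras onto $\mathcal A_{kj}$. For $k\ne l$ the algebras $\mathcal A_{jk}$ and $\mathcal A_{jl}$ commute, since $ab\psi=b'a'\psi=a'b'\psi=ba\psi$.

By (T1), we can number the parties so that all $K$-fixed vectors of $T$ lie in $V_1$. Let $P$ now denote the projector onto $W$. The algebra $\mathcal A_{j1}$ consists of the operators at $j$ that preserve $W$. For $z\in\mathfrak h$, the operator $\sum_{j\ge2}z_j$ preserves $W$. It follows that

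$$b^{-1}z_jb-z_j=b^{-1}[z_j,b]\in\mathcal A_{j1}\quad\text{for invertible }b\in\mathcal A_{j1}. \tag{7}$$

**(F)** *Let $\mathcal C_j\subset\operatorname{End}\mathcal H_j$, $j\ge2$, be unital $\dagger$-algebras. Suppose each Hermitian tuple in $\bigoplus\mathcal C_j$ equals $z+z^\dagger$ for some $z\in\bigoplus\mathcal C_j$ with $\hat zW\subset W$. Then matrix units can be chosen in the summands of each $\mathcal C_j$ so that all upper triangular elements preserve $W$.*

To see this, consider the orbit of $W$ in the Grassmannian under the connected group $\prod\mathcal C_j^\times$. By hypothesis, the orbit under the unitary subgroup is open in it. That smaller orbit is also compact, so the two coincide and form a projective variety. A connected solvable algebraic group acting on a projective variety has a fixed point [16, Thm. 10.4]. Hence some Borel subgroup fixes $W$. Gram–Schmidt applied to its flags proves (F).

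Take $\mathcal C_j$ to be the commutant of $K$ on $\mathcal H_j$. A $K$-invariant Hermitian tuple on parties $2,\dots,n$ lies in $\mathfrak p_1+\mathfrak r$. Averaging the corresponding $z\in\mathfrak h$ over $K$ verifies the hypothesis of (F). The diagonal matrix units and the Cholesky decomposition then give two facts for $j\ge2$.

**(H1)** $\mathcal H_j$ is an orthogonal sum of $K$-irreducible blocks whose projectors lie in $\mathcal A_{j1}$.

**(H2)** Every positive definite element of $\mathcal C_j$ equals $bb^\dagger$ with $b\in\mathcal C_j\cap\mathcal A_{j1}$ invertible.

Next we show that *for $j,k\ge2$, the algebra $\mathcal A_{jk}$ is closed under $\dagger$, and $(a^\dagger)'=(a')^\dagger$.* The partial trace $P_j$ of $P$ onto $\mathcal H_j$ commutes with $K$ and with the block projectors. By Schur's lemma it is a combination of those projectors, so it lies in $\mathcal A_{j1}$ and commutes with $\mathcal A_{jk}$. For $a\in\mathcal A_{jk}$, the operator $z=a-a'$ satisfies $zP=0$. Hence

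$$\|z^\dagger P\|_2^2=\operatorname{Tr}P[z,z^\dagger]=\operatorname{Tr}P_j[a,a^\dagger]+\operatorname{Tr}P_k[a',a'^\dagger]=0,$$

which is the claim.

### B.3 Reduction to relations between two parties

For $j\ge2$ put

$$\mathcal D_j=\mathcal A_{j1}+\mathcal A_{j1}^\dagger+\sum_{k\ge2,\,k\ne j}\mathcal A_{jk},\qquad \mathcal Q_j=\mathcal D_j^\perp .$$

Both spaces are $K$-invariant and closed under $\dagger$. We will prove

$$z_j\in\mathcal D_j\quad\text{for all }z\in\mathfrak h\text{ and }j\ge2. \tag{8}$$

**Claim.** *Let $j\ge2$ and $i\ne j$. Suppose $z\in\mathfrak h$ has $z_k$ skew-Hermitian for all $k\ne i,j$. Then $z_j$ is the sum of a skew-Hermitian operator and elements of $\mathcal A_{ji}$ and $\mathcal A_{j1}$.*

Subtracting a scalar from $z_i$, assume $\hat z\psi=0$. Let $H$ be the group of invertible local tuples fixing $\psi$. Let $\mathcal G\subset H$ consist of those that are unitary outside $\{i,j\}$, and let $\mathcal N\subset\mathcal G$ consist of those equal to the identity there. The normal subgroup $\mathcal N\cong\mathcal A_{ji}^\times$ is connected. The projection of the complex algebraic group $H$ onto the factors outside $\{i,j\}$ is closed, so $\mathcal G/\mathcal N$ is compact.

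We use a standard structure theorem [17, Ch. XV]. In a Lie group with finitely many components, each compact subgroup lies in a maximal compact one. The latter maps onto a maximal compact subgroup of the quotient by any closed connected normal subgroup. So $\mathcal G=\mathcal N\mathcal K$ for a compact group $\mathcal K\supset K$.

Consequently $z_j=a+w_j$, with $a\in\mathcal A_{ji}$ and $w$ in the Lie algebra of $\mathcal K$. The average $M$ of $h_j^\dagger h_j$ over $\mathcal K$ is positive definite and commutes with $K$. Write $M^{-1}=bb^\dagger$ as in (H2). Then $b^{-1}w_jb$ is skew-Hermitian, and by (7) it differs from $w_j$ by an element of $\mathcal A_{j1}$. This proves the claim.

Since $\mathfrak h$ is a complex space, (8) will follow if $y_j\in\mathcal D_j$ for each $y\in\mathfrak r$. We may assume $y$ has a single irreducible type. Let $V_i$ contain the component of $T$ of that type, by (T1).

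For $j\ne1,i$, the tuple consisting of $y_j$ alone lies in $\mathfrak p_i+\mathfrak r$. The claim gives

$$y_j=a+a^\dagger+a_1+a_1^\dagger\in\mathcal D_j,\qquad a\in\mathcal A_{ji},\ a_1\in\mathcal A_{j1}.$$

If $i=1$ we are done. Otherwise, for each such $j$, subtract from $y$ the elements of $\mathfrak r$ coming from $a-a'$ and $a_1-a_1'$. The remainder is supported on $\{1,i\}$, and its $i$th component differs from $y_i$ by an element of $\mathcal D_i$. The claim for the pair $\{i,1\}$ now gives $y_i\in\mathcal D_i$. This proves (8).

### B.4 Vanishing correlations

For nonempty $S\subset\{2,\dots,n\}$ and $q_j\in\mathcal Q_j$, we claim that

$$P\Big(\bigotimes_{j\in S}q_j\Big)P=0. \tag{9}$$

It suffices to take the $q_j$ Hermitian. Write $\rho_j=b_jb_j^\dagger$ as in (H2), and put

$$\tilde q_j=(b_j^\dagger)^{-1}q_jb_j^{-1},\qquad \tilde q_S=\bigotimes_{j\in S}\tilde q_j .$$

We prove by induction on $|S|$ that

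$$\langle\tilde q_S\,x_k\rangle=0\quad\text{for all }k\notin S,\ x_k\in\operatorname{End}\mathcal H_k. \tag{10}$$

First, $\langle\tilde q_Sz_j\rangle=0$ for $j\in S$ and $z\in\mathfrak h$. When $|S|=1$, this expectation is $\operatorname{Tr}(q_jb_j^{-1}z_jb_j)$, which vanishes by (7) and (8). When $|S|>1$, it is (10) for $S\setminus\{j\}$. Taking $z_j=1$ gives $\langle\tilde q_S\rangle=0$. Since $\hat z\psi\in\mathbb C\psi$, we obtain

$$\Big\langle\tilde q_S\sum_{k\notin S}z_k\Big\rangle=0,$$

and complex conjugation gives the same with $z_k^\dagger$ in place of $z_k$.

For $x\in\mathfrak p$, let $q_j$ be the orthogonal projection of $x_j$ onto $\mathcal Q_j$, and define

$$F(x)=\Big\langle\tilde q_S\sum_{k\notin S}x_k\Big\rangle .$$

By (8) and the previous equation, $F$ is unchanged when an element of $\mathfrak r$ is added to $x$. So it is a polynomial on $T$. It is real, $K$-invariant, affine in each $x_i$, and homogeneous of degree $|S|+1$. By (T2) it vanishes, which is (10).

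The case $k=1$ of (10) says $P\tilde q_SP=0$. Each $b_j$ maps $W$ onto itself, so (9) follows.

### B.5 The pair algebras have trivial centers

Here a *pair* means two parties among $2,\dots,n$. For a pair $\{j,k\}$, the map $a\mapsto a'$ matches the minimal central projections of $\mathcal A_{jk}$ with those of $\mathcal A_{kj}$. A *labeling* $\alpha$ chooses one matched projection for each pair. Let $E_j(\alpha)$ be the product of the chosen projections at $j$, and let $E(\alpha)=\bigotimes_jE_j(\alpha)$. These projections sum to the identity on $W$. Say that $\alpha$ *occurs* if $E(\alpha)W\neq0$.

Suppose some center is nontrivial. Since the $\rho_j$ are invertible, two different labelings occur. Choose occurring $\alpha\ne\beta$ so that the union $S$ of the pairs on which they differ is as large as possible.

There is a product operator $X=\bigotimes_{j\ge2}x_j$ with

$$PXP\ne0,\qquad x_j=E_j(\alpha)x_jE_j(\beta)\quad(j\in S).$$

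Choose one with the fewest nonscalar factors outside $S$. For $j\in S$, we have $x_j=p\,x_j\,\bar p$ for two orthogonal central projections $p,\bar p$ of one pair algebra. These commute with $\mathcal D_j$, so $x_j\in\mathcal Q_j$.

Now take a nonscalar factor $x_k$ with $k\notin S$, and let $X'$ be $X$ with this factor replaced by the identity. By minimality, $PX'P=0$. We show that $PX'aP=0$ for all $a\in\mathcal D_k$, in three cases.

1. If $a$ or $a^\dagger$ lies in $\mathcal A_{k1}$, then $aP=PaP$ or $Pa=PaP$. The result follows from $PX'P=0$.

2. If $a\in\mathcal A_{kl}$ with $l\ge2$ and $x_l$ is nonscalar, then $PX'aP=PX'a'P$. The operator $X'a'$ has the required form and fewer nonscalar factors outside $S$, so this vanishes.

3. If $a\in\mathcal A_{kl}$ with $l\ge2$ and $x_l$ is scalar, then $l\notin S$. For unitary $u\in\mathcal A_{kl}$, the unitary $u\otimes u'^\dagger$ fixes $W$ pointwise. Averaging over $u$, we may take $a$ central. The operators $PX'pP$, with $p$ a minimal central projection of $\mathcal A_{kl}$, sum to zero. If one is nonzero then two are, say for $p\ne\bar p$. The first yields an occurring labeling that agrees with $\alpha$ on all pairs meeting $S$ and assigns $p$ to $\{k,l\}$. The second yields one that agrees with $\beta$ on those pairs and assigns $\bar p$. These two labelings differ on pairs covering $S\cup\{k,l\}$, contrary to the choice of $S$.

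So we may replace $x_k$ by its projection onto $\mathcal Q_k$ without changing $PXP$. Doing this for each nonscalar factor outside $S$ in turn contradicts (9). All the centers are therefore trivial.

### B.6 The staircase and its leaves

For each $j\ge2$, the $\mathcal A_{jk}$ with $k\ge2$ are now commuting full matrix algebras. Hence

$$\mathcal H_j=\mathcal H'_j\otimes\bigotimes_k\mathcal H_{jk},\qquad \mathcal A_{jk}=\operatorname{End}\mathcal H_{jk},\qquad \mathcal A_{j1}\subset\operatorname{End}\mathcal H'_j .$$

The map $a\mapsto a'$ preserves $\dagger$, so in suitable bases it is transposition. The relations $a\psi=a^T\psi$ then force

$$\psi=\psi'\otimes\bigotimes_{\{j,k\}}\Phi_{jk},$$

with each $\Phi_{jk}$ maximally entangled.

Suppose $0\neq q\in\operatorname{End}\mathcal H'_j$ is orthogonal to $\mathcal A_{j1}+\mathcal A_{j1}^\dagger$. It is traceless, so $q\otimes1\in\mathcal Q_j$. Since $\rho_j$ is invertible, some product operator $X$ on the primed spaces has $j$th factor $q$ and $PXP\ne0$. Choose one with the fewest nonscalar factors. As in case 1 above, each other nonscalar factor $x_k$ may be replaced by its component orthogonal to $\mathcal A_{k1}+\mathcal A_{k1}^\dagger$. This contradicts (9).

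Thus $\mathcal A_{j1}+\mathcal A_{j1}^\dagger=\operatorname{End}\mathcal H'_j$ for every $j\ge2$. Applying (F) with $\mathcal C_j=\operatorname{End}\mathcal H'_j$ shows that $\psi'$ is a staircase state.

Finally, join $j$ and $k$ whenever $\dim\mathcal H_{jk}>1$. Suppose this graph contains a cycle, or a path between two vertices that both have $\dim\mathcal H'>1$. On each of its edges apply $u\otimes\bar u$, with $u$ a traceless unitary, which fixes $\Phi_{jk}$. At each end of the path, apply to $\mathcal H'_j$ a traceless unitary that is diagonal in the staircase basis.

Each party involved then carries a product of two traceless operators on different tensor factors, and such a product lies in $\mathcal Q_j$. The total operator maps $W$ onto itself, contradicting (9).

The graph is therefore a forest, and each of its trees contains at most one party that is entangled in $\psi'$. Working outward from that party, or from any vertex if there is none, builds $\psi$ from $\psi'$ by attaching leaves. ∎
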